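\documentclass[11pt]{article}
\title{Destroying odd holes and their complements by few edge changes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{}[section]
\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that deciding whether an $n$-vertex graph can be made perfect by adding at most $k$ edges is W[1]-hard with parameter $k$, and that the same holds for deleting edges and for editing edges. Under the Exponential Time Hypothesis, no algorithm with running time $f(k)n^{o(k)}$ can even tell whether $k$ changes suffice or more than $kn^{1-\varepsilon}$ are needed. The proof uses a variant of the ``split graph unification'' of Chudnovsky, Maceli and Penev that preserves perfection.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have neither loops nor parallel edges. A graph is {\em perfect} if each of its induced subgraphs has chromatic number equal to its clique number. An {\em odd hole} is an induced cycle of odd length at least five, and an {\em odd antihole} is an induced subgraph whose complement is such a cycle. The cycle of length five, or {\em pentagon}, is both. Chudnovsky, Robertson, Seymour and Thomas showed that these are the only obstacles to perfection.

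\begin{theorem} \cite{SPGT} \label{SPGT}
A graph is perfect if and only if it has no odd hole and no odd antihole.
\end{theorem}

Perfect graphs can be recognized in polynomial time \cite{recognition}. Our subject is the recognition of graphs that are a few edges away from being perfect. Let $\mathcal{G}$ be a class of graphs. The input of {\em $\mathcal{G}$-Completion} is an $n$-vertex graph $G$ and an integer $k$, and the question is whether $G$ can be turned into a member of $\mathcal{G}$ by adding at most $k$ edges. In {\em $\mathcal{G}$-Deletion} edges are deleted instead, and in {\em $\mathcal{G}$-Editing} both kinds of change are allowed. Such a problem is {\em fixed-parameter tractable} if it can be solved in time $f(k)n^{O(1)}$ for some computable function $f$.

For the class of perfect graphs, Natanzon, Shamir and Sharan \cite{NSS} proved that the three problems are NP-hard; integer programming methods for them are studied in \cite{EET}. Exhaustive search solves them in time $n^{2k+O(1)}$. For many subclasses of the perfect graphs one can do much better. All three problems are fixed-parameter tractable for every class defined by finitely many forbidden induced subgraphs \cite{Cai} and for chordal graphs \cite{Cai,CaoMarx,Marx}, and so is deletion to bipartite graphs \cite{RSV}. Negative results are rarer; one is Lokshtanov's theorem on wheel-free graphs \cite{Lokshtanov}. The result closest to ours is due to Heggernes, van 't Hof, Jansen, Kratsch and Villanger, and it concerns vertices.

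\begin{theorem} \cite{HHJKV} \label{vertex}
Deciding whether a graph can be made perfect by deleting at most $k$ vertices is W[2]-hard with parameter $k$.
\end{theorem}

This left open whether the edge problems are fixed-parameter tractable for perfect graphs (see \cite{HHJKV} and the survey \cite{survey}). We show that they are not, unless $\mathrm{FPT}=\mathrm{W}[1]$. In fact, for each fixed $\varepsilon>0$, it is both W[1]-hard and NP-hard to distinguish graphs that need at most $k$ changes from graphs that need more than $kn^{1-\varepsilon}$. Under the Exponential Time Hypothesis (ETH), this cannot be done in time $f(k)n^{o(k)}$, so the exponent of exhaustive search is optimal up to a constant factor. The same holds for graphs with no odd hole, and for every class in between (see \ref{main} and \ref{cor}).

The proof of \ref{vertex} encodes a hitting set problem by odd holes that share vertices. Our proof works differently. We use a few disjoint odd holes, each of which can be repaired cheaply in many places, and we arrange for incompatible repairs to create pentagons. The difficulty is to connect these pieces so that compatible repairs leave no odd hole or odd antihole anywhere.

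For this we use an idea of Chudnovsky, Maceli and Penev \cite{CMP} (see also \cite{CELMMP}). To construct the graphs with no induced four-edge path and no induced complement of one, they introduced {\em split graph unification}. This operation substitutes a graph for a vertex, except that the vertices of a clique $L$ may attach to the substituted graph in a non-uniform way. Both pieces contain $L$, and each has a marker vertex that stands for the other piece, so that forbidden subgraphs can be excluded piece by piece. We allow $L$ to miss one edge, and show that with suitable markers the operation preserves perfection (\ref{unification}). The position of the missing edge is how a repaired hole tells the rest of the graph where it was repaired.

Two further ingredients are borrowed. Pentagons with undecided pairs were used as logical constraints by Dantas, de Figueiredo, da Silva and Teixeira \cite{DFST}, and again in \cite{CCFS}. Protecting a pair of vertices by many small gadgets is a standard device \cite{CaiCai}, which Bliznets, Cygan, Komosa and Pilipczuk \cite{BCKP} used to obtain large approximation gaps for classes with one forbidden induced subgraph.

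Section \ref{section:def} fixes notation and lists the known facts that we need. Section \ref{section:unification} treats the composition. In section \ref{section:selectors} we build the pieces that force a choice, and in section \ref{section:cores} we unify them with a piece that checks the choices. Up to that point only certain designated pairs of vertices may be changed; section \ref{section:locking} removes this restriction. The main theorem is proved in section \ref{section:main}.

\section{Definitions} \label{section:def}

We write $V_G$ and $E_G$ for the vertex-set and edge-set of a graph $G$, $\overline{G}$ for its complement, $G[X]$ for the subgraph induced by $X$, and $G\smallsetminus X$ for $G[V_G\smallsetminus X]$. A {\em pair} is a set of two vertices, written $uv$. For a set $F$ of pairs, $G\triangle F$ is obtained from $G$ by reversing the adjacency of every pair in $F$. If all these pairs are non-edges, we also write $G+F$.

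Disjoint sets $X,Y\subseteq V_G$ are {\em complete} to each other if all edges between them are present, and {\em anti-complete} if none is. We use the same words for single vertices. A {\em near-clique} is a set of vertices that includes at most one non-adjacent pair. A vertex is {\em simplicial} if its neighbors form a clique. A graph is {\em anti-connected} if its complement is connected. A {\em house} is a pentagon with one chord added.

A set $X\subseteq V_G$ is {\em homogeneous} if every vertex outside $X$ is complete or anti-complete to $X$. The graph $G$ is {\em prime} if it has no homogeneous set $X$ with $2\leq |X|<|V_G|$. To {\em substitute} a graph $G_1$ for a vertex $a$ of a graph $G_2$ is to replace $a$ by a copy of $G_1$, every vertex of which receives the neighbors of $a$.

Odd holes and odd antiholes are connected, anti-connected and prime, and cannot be disconnected by deleting a clique. An odd antihole other than the pentagon has minimum degree at least four. The following facts are classical, and all follow from \ref{SPGT}.

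\begin{theorem} \label{basic}
\begin{itemize}
\item[(a)] Bipartite graphs, their line graphs, and the house are perfect.
\item[(b)] Perfection is preserved by complementation, disjoint union and substitution, by adding a simplicial vertex, and by adding a vertex adjacent to all others.
\item[(c)] Let $V_G$ be partitioned into sets $A,L,C$, where $L$ is a clique and $A$ is anti-complete to $C$. If $G[A\cup L]$ and $G[L\cup C]$ are perfect, then so is $G$.
\end{itemize}
\end{theorem}

Let $H$ be a graph with a partition of $V_H$ into non-empty sets $V_1,\dots,V_h$. A {\em stable transversal} is a stable set of $H$ with exactly one vertex in each $V_i$. We reduce from the problem of deciding whether one exists, known as Multicolored Independent Set. For the next statement, and for background on parameterized complexity, see \cite[Chapters 13 and 14]{book}. The lower bound under ETH goes back to \cite{CHKX}.

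\begin{theorem} \label{source}
Deciding whether $(H,V_1,\dots,V_h)$ has a stable transversal is NP-hard, and W[1]-hard with parameter $h$. Under ETH, it cannot be done in time $f(h)|V_H|^{o(h)}$ for any computable function $f$.
\end{theorem}

Adding to $V_i$ a copy of one of its vertices, with the same neighbors, does not change the answer. We may therefore assume that every $|V_i|$ is odd and at least five.

\section{Near-clique unification} \label{section:unification}

Take pairwise disjoint sets $A,B,C,L$, and two further vertices $a$ and $c$, called {\em markers}. Suppose that $G_1$ is a graph on $A\cup L\cup\{c\}$ and $G_2$ is a graph on $B\cup C\cup L\cup\{a\}$ such that:
\begin{itemize}
\item $G_1[L]=G_2[L]$, and $L$ is a near-clique;
\item in $G_1$, the marker $c$ is complete to $L$ and anti-complete to $A$;
\item in $G_2$, the marker $a$ is complete to $B\cup L$ and anti-complete to $C$;
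\item in $G_2$, the set $B$ is complete to $L$.
\end{itemize}
The {\em near-clique unification} of $G_1$ and $G_2$ is the graph $G$ on $A\cup B\cup C\cup L$ that agrees with $G_1$ on $A\cup L$, agrees with $G_2$ on $B\cup C\cup L$, and in which $A$ is complete to $B$ and anti-complete to $C$.

The names of the sets follow \cite{CMP}. There $L$ is a clique, $a$ is anti-complete to $L$, and further conditions are imposed in order to control four-edge paths. Our operation is substitution when $L=\emptyset$, and when $L$ is a clique it is essentially a case of the amalgam of Burlet and Fonlupt \cite{BF}. When $L$ has a non-adjacent pair, the markers control the parity of the paths between its two vertices, as in the balanced skew-partitions of \cite{SPGT}.

\begin{theorem} \label{unification}
If $G_1$ and $G_2$ are perfect, then so is their near-clique unification $G$.
\end{theorem}
\begin{proof}
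Suppose that $G[W]$ is an odd hole or an odd antihole. We first show that $W$ meets each of $A$, $C$ and $L$. It meets $A$ because $G\smallsetminus A$ is an induced subgraph of $G_2$, and it meets $B\cup C$ because $G[A\cup L]$ is an induced subgraph of $G_1$. If $W$ missed $C$, then the non-empty sets $W\cap B$ and $W\cap(A\cup L)$ would partition $W$ and be complete to each other, although $G[W]$ is anti-connected. So $W$ meets $C$. If $W$ missed $L$, then $W\cap A$ would be homogeneous in the prime graph $G[W]$, and hence a single vertex. Replacing that vertex by $a$ would give a copy of $G[W]$ in $G_2$. So $W$ meets $L$.

Suppose that $G[W]$ is an antihole on at least seven vertices. In the cycle $\overline{G}[W]$, the non-empty sets $W\cap A$ and $W\cap C$ are complete to each other, so their union consists of two or three consecutive vertices. The other vertices of the cycle form a path of $\overline{G}$ that has at least four vertices, lies in $B\cup L$, and meets $L$. Since $\overline{G}$ has no edge between $B$ and $L$, this path lies in $L$. This is impossible, because $\overline{G}[L]$ has at most one edge.

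Thus $G[W]$ is an odd hole. Fix $x\in W\cap A$, $y\in W\cap C$ and $l\in W\cap L$. Suppose that some $b\in W$ lies in $B$. As $b$ is complete to $A\cup L$, we have $W\cap(A\cup L)=\{x,l\}$, and $x$ is non-adjacent to $l$. The second neighbor of $x$ on the hole therefore lies in $B$, and so it is adjacent to $l$. This gives a cycle of length four in $G[W]$, a contradiction. Hence $W\cap B=\emptyset$.

Since $A$ is anti-complete to $C$, each of the two paths of the hole between $x$ and $y$ has an interior vertex in $L$. The interiors of these paths are anti-complete to each other, and $L$ is a near-clique. Hence $W\cap L$ consists of exactly two non-adjacent vertices $u$ and $v$, one on each path. So the hole is the union of two paths between $u$ and $v$, one with interior in $A$ and one with interior in $C$. One of them has odd length, which is at least three. If it is the first, it forms an odd hole of $G_1$ with $c$. If it is the second, it forms an odd hole of $G_2$ with $a$. Both are impossible, and so $G$ is perfect by \ref{SPGT}.
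\end{proof}

The markers cannot be omitted, since gluing paths of lengths two and three along their ends gives a pentagon. We will apply \ref{unification} in the complement, where it reads as follows.

\begin{theorem} \label{co-unification}
Let $V_G$ be partitioned into sets $A,B,C,L$ such that $G[L]$ has at most one edge, $B$ is anti-complete to $A\cup L$, and $A$ is complete to $C$. Suppose that the following two graphs are perfect:
\begin{itemize}
\item $G[A\cup L]$, together with a new vertex whose set of neighbors is $A$;
\item $G\smallsetminus A$, together with a new vertex whose set of neighbors is $C$.
\end{itemize}
Then $G$ is perfect.
\end{theorem}
\begin{proof}
The graph $\overline{G}$ is the near-clique unification of the complements of these two graphs, with the new vertices as markers. Apply \ref{unification} and \ref{basic}(b).
\end{proof}

\section{Selectors} \label{section:selectors}

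In this section we construct imperfect graphs whose repair forces the choice of an element of a given set. They come in two {\em types}, ``hole'' and ``antihole.'' Either type would suffice for perfect graphs; having both lets us also treat classes that exclude only odd holes or only odd antiholes. An {\em obstruction} of hole type is an odd hole, and an obstruction of antihole type is an odd antihole. A pentagon is an obstruction of both types.

Let $U$ be a set whose size is odd and at least five, and identify it with the integers modulo $|U|$. We first define a graph $D$.
\begin{itemize}
\item For the hole type, $D$ has vertices $p_v,q_v$ and edges $q_vp_{v+1}$, for $v\in U$.
\item For the antihole type, $D$ has vertices $p_v,q_v,x_v$, and its {\em non-edges} are exactly the pairs $x_vx_{v+1}$, $x_vp_v$, $p_vq_v$ and $q_vx_{v+1}$, for $v\in U$. Thus $\overline{D}$ is an odd cycle with a four-cycle glued onto each edge.
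\end{itemize}
In both cases, the {\em selector} $S$ on $U$ is obtained from $D$ by adding, for each $v\in U$, three vertices $s_v,m_v,t_v$ and the four edges of the path
\[ p_v-s_v-m_v-t_v-q_v. \]
So the selector of hole type is a cycle of length $5|U|$. The vertices $s_v$ and $t_v$ are the {\em terminals} of $S$, and all other vertices form its {\em body}. For $v\in U$, put
\[
F_v=\begin{cases}
\{s_vt_v,\ p_vq_v\} & \text{for the hole type,}\\
\{s_vt_v,\ p_vq_v,\ x_vx_{v+1}\} & \text{for the antihole type.}
\end{cases}
\]
The members of the sets $F_v$ are the {\em free pairs} of $S$. All of them are non-edges.

We show first that every repair by free pairs joins two terminals (\ref{must-choose}), and then that each $F_v$ is a repair, even in the presence of a marker (\ref{repair} and \ref{repair-marker}).

\begin{theorem} \label{must-choose}
Let $S$ be a selector on $U$, and let $F$ be a set of free pairs that contains none of the pairs $s_vt_v$. Then $S+F$ has an obstruction of the same type as $S$.
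\end{theorem}
\begin{proof}
If $p_vq_v\in F$ for some $v$, then $\{p_v,s_v,m_v,t_v,q_v\}$ induces a pentagon. Assume that $F$ contains no such pair. For the hole type, $F$ is now empty, and $S$ itself is an odd hole. For the antihole type, $F$ consists of pairs $x_vx_{v+1}$. Take the cycle of $\overline{D}$ formed by the vertices $x_v$, and replace each of its edges $x_vx_{v+1}$ that lies in $F$ by the path $x_v-p_v-q_v-x_{v+1}$. The result is an induced cycle of the complement of $S+F$, and its length $|U|+2|F|$ is odd and at least five.
\end{proof}

\begin{theorem} \label{repair}
Let $S$ be a selector on $U$, and let $v\in U$. Then $S+F_v$ is perfect.
\end{theorem}
\begin{proof}
In $S+F_v$, the set $\{p_v,s_v,m_v,t_v,q_v\}$ induces a house, and the clique $\{p_v,q_v\}$ separates $\{s_v,m_v,t_v\}$ from the other vertices. By \ref{basic}(c), it is enough to show that $S'=(S+F_v)\smallsetminus\{s_v,m_v,t_v\}$ is perfect. For the hole type, $S'$ is a cycle of even length $5|U|-3$. So assume that $S$ has antihole type.

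The complement of $S'[V_D]$ is obtained from $\overline{D}$ by deleting the edges $x_vx_{v+1}$ and $p_vq_v$. Its blocks are four-cycles and single edges, so it is bipartite, and $S'[V_D]$ is perfect. Consequently, any odd hole or odd antihole of $S'$ contains one of $s_w,m_w,t_w$ for some $w\neq v$. These three vertices have degree two in $S'$. The subgraph in question is therefore an odd hole, made of the path $p_w-s_w-m_w-t_w-q_w$ and an induced path $P$ of odd length from $p_w$ to $q_w$.

Since $p_w$ and $q_w$ are non-adjacent, $P$ has length at least three. The neighbor of $p_w$ on $P$ lies in $V_D$ and is non-adjacent to $q_w$, so it is $x_{w+1}$. Likewise, the neighbor of $q_w$ on $P$ is $x_w$. As $w\neq v$, the vertices $x_w$ and $x_{w+1}$ are non-adjacent, so $P$ has length at least five. The third vertex of $P$ is then anti-complete to $\{p_w,q_w\}$, and it lies in $V_D$ because it is adjacent to $x_{w+1}$. But every vertex of $V_D\smallsetminus\{p_w,q_w\}$ is adjacent to $p_w$ or to $q_w$, a contradiction.
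\end{proof}

\begin{theorem} \label{repair-marker}
Let $S$ be a selector on $U$, and let $v\in U$. Add to $S+F_v$ a vertex $c$ whose set of neighbors is the body of $S$. The resulting graph is perfect.
\end{theorem}
\begin{proof}
By \ref{repair}, any odd hole or odd antihole contains $c$. It therefore also contains a non-neighbor of $c$, that is, a terminal. Terminals have degree at most three, so we are dealing with an odd hole, say of length $\ell$. The non-neighbors of $c$ on this hole form a path on $\ell-3$ vertices, and $s_vt_v$ is the only edge between terminals. Hence $\ell=5$, and the hole has the form $c-y-s_v-t_v-y'-c$. Now $y$ is adjacent to $s_v$ and not to $t_v$, so $y=p_v$. Similarly $y'=q_v$. But $p_vq_v\in F_v$, so the hole has a chord, a contradiction.
\end{proof}

\section{Encoding stable transversals} \label{section:cores}

Throughout this section, $H$ is a graph whose vertex-set is partitioned into sets $V_1,\dots,V_h$, each of odd size at least five. Let $R=\{r_1,\dots,r_h\}$ and $Z=\{z_e : e\in E_H\}$ be sets of new vertices, and put $C=R\cup V_H\cup Z$. For each $i$, let $L_i=\{s_v,t_v : v\in V_i\}$. The {\em checker} $K$ is the graph on $C\cup L_1\cup\dots\cup L_h$ with the following edges and no others:
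\begin{itemize}
\item all pairs within $R$, and all pairs within $Z$;
\item $vz_e$, whenever $v$ is an end of the edge $e$ of $H$;
\item $r_is_v$ and $vt_v$, for all $i$ and all $v\in V_i$.
\end{itemize}
In particular, $V_H$ is a stable set of $K$.

\begin{theorem} \label{checker}
Let $I=\{v_1,\dots,v_h\}$ be a stable transversal of $H$, with $v_i\in V_i$. Let $K_I$ be obtained from $K$ by adding the edges $r_iv_i$ and $s_{v_i}t_{v_i}$ for all $i$, and a vertex $a$ whose set of neighbors is $C$. Then $K_I$ is perfect.
\end{theorem}
\begin{proof}
We delete vertices in several steps. At each step, \ref{basic} shows that the graph is perfect if what remains of it is perfect.

For $v\in V_H\smallsetminus I$, the vertices $s_v$ and $t_v$ have degree one, and we delete them. For $v=v_i$, the set $\{r_i,s_v,t_v,v\}$ induces a four-cycle, and the clique $\{r_i,v\}$ separates $\{s_v,t_v\}$ from the other vertices; we delete $s_v$ and $t_v$. Now $a$ is adjacent to all other vertices, and we delete it. Next we delete the vertices of $V_H\smallsetminus I$, and then the vertices $z_e$ such that $e$ has no end in $I$. Each of these is simplicial when deleted, because its remaining neighbors lie in $Z$.

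We are left with $R\cup I\cup Z_1\cup\dots\cup Z_h$, where $Z_i$ is the set of neighbors of $v_i$ in $Z$. Since $I$ is stable in $H$, the sets $Z_i$ are pairwise disjoint, and so each is homogeneous in the remaining graph. Substitution preserves perfection, so we may keep just one vertex of each non-empty $Z_i$. Let $\Theta$ be the bipartite graph consisting of two vertices joined by $h$ internally disjoint paths of length three. What remains is an induced subgraph of the line graph of $\Theta$, where the three edges of the $i$-th path correspond to $r_i$, $v_i$ and $Z_i$. It is perfect by \ref{basic}(a).
\end{proof}

Fix a type. For each $i$, let $S_i$ be the selector of that type on $V_i$, with terminal set $L_i$ and with a body $A_i$ consisting of new vertices. The {\em core} of that type is the graph $J$ obtained from the union of $K,S_1,\dots,S_h$ by making $A_1\cup\dots\cup A_h$ complete to $C$. The {\em free pairs} of $J$ are the free pairs of the selectors, together with the pairs $r_iv$ for all $i$ and all $v\in V_i$. All of them are non-edges of $J$. Note that the sets $A_i\cup L_i$ are pairwise anti-complete, and remain so when free pairs are added.

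\begin{theorem} \label{yes}
Suppose that $H$ has a stable transversal, and let $J$ be a core. Then there is a set $F$ of free pairs such that $J+F$ is perfect, where $|F|=3h$ for the hole type and $|F|=4h$ for the antihole type.
\end{theorem}
\begin{proof}
Let $I=\{v_1,\dots,v_h\}$ be a stable transversal with $v_i\in V_i$. Let $F$ consist, for each $i$, of the pair $r_iv_i$ and the pairs in the set $F_{v_i}$ of the selector $S_i$. Then $F$ has the stated size.

For $0\leq i\leq h$, let $J_i$ be obtained from $J+F$ by replacing each $A_j$ with $j>i$ by a single vertex $a_j$ whose set of neighbors is $C$. We prove by induction that $J_i$ is perfect. The graph $J_0$ arises from $K_I$ by substituting the stable set $\{a_1,\dots,a_h\}$ for $a$, so it is perfect by \ref{checker}.

Let $i\geq 1$, and let $B$ be the set of vertices of $J_i$ outside $A_i\cup L_i\cup C$. In $J_i$, the only edge within $L_i$ is $s_{v_i}t_{v_i}$, the set $B$ is anti-complete to $A_i\cup L_i$, and $A_i$ is complete to $C$. So the partition $A_i,B,C,L_i$ is as in \ref{co-unification}. The first graph listed there is $S_i+F_{v_i}$ with a vertex added whose set of neighbors is the body; it is perfect by \ref{repair-marker}. The second is $J_{i-1}$, which is perfect by induction. Hence $J_i$ is perfect. Since $J_h=J+F$, the result follows.
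\end{proof}

For the converse we use two pentagons. The first, which passes a choice from a selector to the checker, is the configuration that appears in the proof of 3.6 in \cite{CMP}. The second detects an edge of $H$.

\begin{theorem} \label{no}
Let $J$ be a core, and let $F$ be a set of free pairs such that $J+F$ has no obstruction of the same type as $J$. Then $H$ has a stable transversal.
\end{theorem}
\begin{proof}
Whatever the type, $J+F$ has no induced pentagon. By \ref{must-choose}, for each $i$ there is some $v_i\in V_i$ with $s_{v_i}t_{v_i}\in F$.

We claim that $r_iv_i\in F$. Write $v=v_i$, and choose $w\in V_i\smallsetminus\{v\}$. The vertex $m_w$ lies in $A_i$, so it is adjacent to $r_i$ and to $v$. Thus
\[ m_w-r_i-s_v-t_v-v-m_w \]
is a cycle of $J+F$. The pairs $m_ws_v$, $m_wt_v$, $r_it_v$ and $s_vv$ are non-edges of $J$ and are not free. The only other possible chord is $r_iv$, and the claim follows.

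Now suppose that $e=v_iv_j$ is an edge of $H$ for some $i\neq j$. Then
\[ r_i-v_i-z_e-v_j-r_j-r_i \]
is a cycle of $J+F$. Its possible chords are $r_iz_e$, $r_jz_e$, $r_iv_j$, $r_jv_i$ and $v_iv_j$. None of them is an edge of $J$, and none is free. So this cycle is an induced pentagon, a contradiction. Hence $\{v_1,\dots,v_h\}$ is a stable transversal.
\end{proof}

\section{Locking pairs} \label{section:locking}

We now make every pair that is not free expensive to change, without creating new odd holes or odd antiholes.

\begin{theorem} \label{locking}
Let $J$ be a graph on $N\geq 2$ vertices, let $\Phi$ be a set of non-edges of $J$, and let $M$ be a positive integer. In time polynomial in $N$ and $M$, one can construct a graph $G$ on at most $2MN^2$ vertices that contains $J$ as an induced subgraph and has the following properties:
\begin{itemize}
\item[(a)] if $F\subseteq\Phi$ and $J+F$ is perfect, then $G+F$ is perfect;
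\item[(b)] if $F$ is any set of at most $M$ pairs of $V_G$ such that $G\triangle F$ has no induced pentagon, then every pair of $F$ with both ends in $V_J$ belongs to $\Phi$.
\end{itemize}
\end{theorem}
\begin{proof}
Start with $J$. For each pair $uv$ of $V_J$ that is not in $\Phi$, perform the following step $M$ times, each time with three new vertices $x,y,z$.
\begin{itemize}
\item If $uv$ is an edge, add the edges $ux$, $xv$, $uy$, $yz$ and $zv$.
\item If $uv$ is a non-edge, add the edges $ux$, $xy$, $yz$ and $zv$, and make $\{x,y,z\}$ complete to all previously present vertices other than $u$ and $v$.
\end{itemize}
Call $\{u,v,x,y,z\}$ a {\em lock} on $uv$. It induces a house in the first case and a four-edge path in the second. In both cases, reversing the adjacency of $uv$ alone turns it into a pentagon. The final graph $G$ has at most $N+3M\binom{N}{2}\leq 2MN^2$ vertices.

For (a), note that $G+F$ is obtained from $J+F$ by the same sequence of steps, since $F$ contains no locked pair. A step of the first kind glues a house to the current graph along the clique $\{u,v\}$. A step of the second kind does the same in the complement. By \ref{basic}, every step preserves perfection.

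For (b), suppose that $F$ contains a pair $uv$ of $V_J$ that is not in $\Phi$. No lock on $uv$ induces a pentagon in $G\triangle F$, so each of these $M$ locks includes a pair of $F$ other than $uv$. Two such locks have only $u$ and $v$ in common, so these pairs are distinct. Hence $|F|\geq M+1$, a contradiction.
\end{proof}

\section{The main theorem} \label{section:main}

We now combine the cores of section \ref{section:cores} with \ref{locking}.

\begin{theorem} \label{main}
Fix $0<\varepsilon<1$. There is a polynomial-time algorithm that takes a graph $H$ with a partition of $V_H$ into non-empty sets $V_1,\dots,V_h$, and returns a graph $G$ such that, with $n=|V_G|$ and $k=7h$:
\begin{itemize}
\item if $H$ has a stable transversal, then $G$ can be made perfect by adding $k$ edges;
\item otherwise, for every set $F$ of at most $kn^{1-\varepsilon}$ pairs, $G\triangle F$ has both an odd hole and an odd antihole.
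\end{itemize}
\end{theorem}
\begin{proof}
As noted after \ref{source}, we may assume that every $|V_i|$ is odd and at least five. Let $J$ be the disjoint union of the core of hole type and the core of antihole type, and let $\Phi$ be the set of their free pairs. Put $N=|V_J|$. Each selector has at least $25$ vertices, so $N\geq k$. Let $d=\lceil 4/\varepsilon\rceil$ and $M=N^d$, and let $G$ be given by \ref{locking}. Since $d$ is a constant, the construction takes polynomial time. Moreover, $n\leq 2N^{d+2}\leq N^{d+3}$, and therefore
\[ kn^{1-\varepsilon}\leq N^{1+(d+3)(1-\varepsilon)}=N^{d+4-\varepsilon(d+3)}\leq M. \]

Suppose that $H$ has a stable transversal. Applying \ref{yes} to both cores gives a set $F\subseteq\Phi$ of size $3h+4h=k$ such that $J+F$ is perfect. By \ref{locking}(a), $G+F$ is perfect.

Now let $F$ be a set of at most $kn^{1-\varepsilon}$ pairs such that, for one of the two types, $G\triangle F$ has no obstruction of that type. Let $J'$ be the core of that type. Then $|F|\leq M$, and $G\triangle F$ has no induced pentagon. By \ref{locking}(b), the subgraph of $G\triangle F$ induced by $V_{J'}$ is $J'+F'$ for some set $F'$ of free pairs of $J'$. By \ref{no}, $H$ has a stable transversal. This proves the second statement.
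\end{proof}

The results announced in the introduction follow.

\begin{theorem} \label{cor}
Let $\mathcal{G}$ be the class of perfect graphs. More generally, let $\mathcal{G}$ be any class that contains all perfect graphs, and such that either no member has an odd hole, or no member has an odd antihole. Then $\mathcal{G}$-Completion, $\mathcal{G}$-Deletion and $\mathcal{G}$-Editing are W[1]-hard with parameter $k$. Furthermore, for each of the three problems and each fixed $0<\varepsilon<1$, the task of distinguishing $n$-vertex graphs that need at most $k$ changes from those that need more than $kn^{1-\varepsilon}$ changes:
\begin{itemize}
\item is NP-hard;
\item is W[1]-hard with parameter $k$;
\item cannot be done in time $f(k)n^{o(k)}$ for any computable $f$, unless ETH fails.
\end{itemize}
\end{theorem}
\begin{proof}
Given $(H,V_1,\dots,V_h)$, construct $G$ and $k$ as in \ref{main}. Use $(G,k)$ for completion and editing, and $(\overline{G},k)$ for deletion. Complementation preserves perfection and exchanges odd holes with odd antiholes. So if $H$ has a stable transversal, then $k$ changes of the permitted kind produce a perfect graph, which lies in $\mathcal{G}$. If not, then any $kn^{1-\varepsilon}$ or fewer changes leave both an odd hole and an odd antihole, and the result is not in $\mathcal{G}$. The reduction takes polynomial time and $k=7h$, so all the claims follow from \ref{source}.
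\end{proof}

In particular, unless $\mathrm{P}=\mathrm{NP}$, the least number of edge additions, deletions or edits that make a graph perfect cannot be approximated within a factor of $n^{1-\varepsilon}$ in polynomial time.

Two related questions are not answered here. We do not know whether the edge problems are W[2]-hard, as the vertex problem is. Also, \cite{HHJKV} proves the analogue of \ref{vertex} for weakly chordal graphs, and our construction does not apply to that class, because the repaired graphs contain long even holes.

\end{document}
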